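\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\hI}{\widehat{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Gr}{\mathrm{Gr}}
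\newcommand{\OG}{\mathrm{OG}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\title[Real zeros of cominuscule quantum periods]{Real zeros and total positivity of the quantum periods of cominuscule homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum period of every cominuscule homogeneous space is an entire function whose zeros are real, negative and simple. For the projective line this is the classical theorem on the zeros of the Bessel function $J_0$. Apart from a zero at the origin, the same holds for every Schubert coefficient of the flat section of the quantum connection determined by the point class, and the zeros interlace along the quantum Bruhat graph. It follows that the point descendant Gromov--Witten invariants form a totally positive sequence, so they satisfy an infinite family of strict determinantal inequalities in all degrees. The proof is type-independent. It combines a reflection principle for height functions on the affine Dynkin diagram with an oscillation argument. The statement fails for the adjoint variety of type $G_2$.
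\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X=G/P$ be a cominuscule homogeneous space of dimension $\ell$ and Fano index $r$. In \cite{Spa}, Spacek restricts the Landau--Ginzburg model of \cite{Rie08} to an algebraic torus and obtains a Laurent polynomial
\begin{equation}\label{eq:potential}
\cW=a_1+\dots+a_\ell+q\,\frac{P(a_1,\dots,a_\ell)}{a_1\cdots a_\ell},
\end{equation}
where the monomials of $P$ are indexed by certain subsets of the quiver of \cite{CMP}. The main invariant that a Laurent polynomial mirror is meant to compute \cite{CCGGK} is the \emph{quantum period}
\[
\Pi_X(q)=\sum_{d\ge0}p_d\,q^d,\qquad p_0=1,\quad p_d=\lan\tau_{rd-2}(\pt)\ran_{0,1,d}.
\]
The identity
\begin{equation}\label{eq:CT}
\Pi_X(q)=\CT\exp(\cW),
\end{equation}
where $\CT$ is the constant term in the $a_i$, was established for Grassmannians in \cite{MR}, for quadrics in \cite{PRW} and for all minuscule spaces in \cite{LT}. Chow \cite{Cho23} has since proved the underlying mirror theorem for every $G/P$.

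With the mirror theorem available, one can ask what kind of function $\Pi_X$ is, and how the invariants $p_d$ of different degrees constrain each other. The analytic results we know of are asymptotic: Gamma conjecture~I \cite{GGI,Cho25} and the concentration estimates of \cite{LKH} describe the limit $q\to+\infty$. Here we obtain a description on the whole complex plane. For every cominuscule $X$ we show that
\begin{equation}\label{eq:intro_product}
\Pi_X(q)=\prod_{m\ge1}\Bigl(1+\frac{q}{\la_m}\Bigr)\qquad\text{with}\qquad 0<\la_1<\la_2<\la_3<\cdots.
\end{equation}
The full statement, Theorem \ref{thm:main}, gives such a product for the generating function of the invariants $\lan\tau_j(\pt),\si\ran_{0,2,d}$ for every Schubert class $\si$. It also shows that the zeros interlace whenever two classes are joined by the quantum Chevalley formula, and it determines their growth. Theorem \ref{thm:equivariant} is an equivariant version.

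By \eqref{eq:intro_product}, the invariant $p_d$ is the $d$-th elementary symmetric function of the positive numbers $1/\la_m$. Hence every minor of the Toeplitz matrix $(p_{i-j})$ is positive, unless it vanishes by triangularity. For instance, $d\,p_d^2>(d+1)\,p_{d-1}p_{d+1}$ also follows, for all $d\ge1$. See Corollary \ref{cor:TP}.

\begin{exa}
For $X=\PP^1$ we have $\Pi_X(-z^2/4)=J_0(z)$, and the theorem says that the zeros of $J_0$ and $J_1$ are real, simple and interlacing \cite[Chapter XV]{Wat}. For the Cayley plane, the sixteen-variable polynomial of \cite{Spa} gives
\[
\Pi_X(q)=1+12\,q+\frac{804}{2^{12}}\,q^2+\cdots.
\]
All zeros of this function are negative, and $\sum_m 1/\la_m=12$ is the number of monomials in the quantum term of $\cW$.
\end{exa}

For projective spaces and quadrics, $\Pi_X$ is hypergeometric, and the reality of its zeros follows from the classical theory of multiplier sequences \cite{PS}. As far as we know, \eqref{eq:intro_product} is new for all other cominuscule spaces, including the remaining Grassmannians. It supports the view of \cite{FG,LT} that these quantum connections are higher Bessel equations. Total positivity entered quantum cohomology through Rietsch's work \cite{Rie01}, where it describes points of the spectrum of the ring. Here it appears in the solutions of the differential equation.

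We approximate the flat section by products of elementary matrices with entries in $\R[q]$, and prove that the entries of these products have only real zeros (Proposition \ref{prop:polynomial}). For Grassmannians, these entries count non-intersecting paths on a cylinder. That case of the proposition belongs to the theory of totally positive loops and dimers \cite{ASW,LP12,KOS,Pyl}, and we claim no novelty for it. In the other types we have no planar model. Its replacement is a sign rule for pairs of paths (Proposition \ref{prop:sign}), which we prove by reflecting a height function outside a connected set. This adapts the reflection principle of \cite{GZ}, cluster swapping \cite{She} and cell transfer \cite{LP07}. The step from the sign rule to zeros is a version of Pr\"ufer's angle method; for a related oscillation theory of cyclic systems see \cite{MS}.

The article is organized as follows. Section \ref{sec:notation} fixes notation, and section \ref{sec:connection} recalls the quantum connection. In section \ref{sec:heights} we describe the quantum Bruhat graph by height functions. The theorems are stated in section \ref{sec:statement} and proved in section \ref{sec:proof}, using three intermediate results whose proofs are given in section \ref{sec:intermediate}. Section \ref{sec:TP} derives the inequalities for Gromov--Witten invariants. Section \ref{sec:examples} contains examples, including a homogeneous space for which \eqref{eq:intro_product} fails.

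\section{Conventions and notation}\label{sec:notation}
Let $G$ be a simple complex algebraic group with simple roots $\al_1,\dots,\al_n$, highest root $\theta$, Weyl group $W$ and longest element $w_0$. We write $\lan\cdot,\cdot\ran$ for the pairing of coweights with weights, and $(\cdot,\cdot)$ for a $W$-invariant inner product. In simply-laced types all roots count as long. An index $\kappa\in\{1,\dots,n\}$ is \emph{cominuscule} if $\al_\kappa$ has coefficient $1$ in $\theta$. Throughout, $X=G/P_k$ for a cominuscule index $k$. Thus $X$ is a Grassmannian, a quadric, a Lagrangian Grassmannian, a maximal orthogonal Grassmannian, the Cayley plane or the Freudenthal variety.

Put $\hI=\{0,\dots,n\}$, $\al_0=-\theta$, $\al_0^\vee=-\theta^\vee$ and $s_0=s_\theta\in W$. For $i\ne j$ in $\hI$ we have $(\al_i^\vee,\al_j^\vee)\le0$. We call $i$ and $j$ \emph{adjacent} if the inequality is strict; this makes $\hI$ the affine Dynkin graph. Define positive integers $\theta_i$ and $\de_i$ by
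\[
\theta_0=\de_0=1,\qquad \sum_{i\in\hI}\theta_i\al_i=0,\qquad\sum_{i\in\hI}\de_i\al_i^\vee=0,
\]
and write $\de=(\de_i)\in\Z^{\hI}$. The standard basis vectors of $\Z^{\hI}$ are denoted by $\ep_i$.

If $\kappa$ is cominuscule, then an automorphism of the affine Dynkin diagram maps $0$ to $\kappa$. Therefore
\begin{equation}\label{eq:special}
\al_\kappa\text{ is long},\qquad\de_\kappa=1,\qquad \hI\setminus\{\kappa\}\text{ is connected}.
\end{equation}
The index of $X$ is the dual Coxeter number $r=\sum_i\de_i\ge2$, as the table in \cite[section 4]{Spa} shows.

Let $\mu_+$ be the $k$-th fundamental coweight, $M=W\mu_+$ its orbit and $\mu_-=w_0\mu_+$. The coweight $\mu_+$ is minuscule, so $\lan\mu,\al\ran\in\{-1,0,1\}$ for all $\mu\in M$ and all roots $\al$. For a minimal coset representative $w$ and $\mu=w\mu_+$, let $\si_\mu$ be the Schubert class associated to $w$. Its codimension is the length of $w$, which equals
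\begin{equation}\label{eq:codim}
|\mu|=\#\{\al>0:\lan\mu,\al\ran=-1\}=\lan\mu_+-\mu,\rho\ran,
\end{equation}
where $\rho$ is half the sum of the positive roots. In particular $\si_{\mu_+}=1$ and $\si_{\mu_-}=\pt$. The $\si_\mu$ form a basis of $V=H^*(X,\R)$, and we write $u_\mu$ for the coefficient of $\si_\mu$ in a vector $u$.

For $i\in\hI$, define an operator $f_i$ on $V$ by
\[
f_i\,\si_\mu=\begin{cases}\si_{\mu-\al_i^\vee},&\text{if }\lan\mu,\al_i\ran=1,\\ 0,&\text{otherwise.}\end{cases}
\]
Note that $f_i^2=0$. In the first case we call $\mu\to\mu-\al_i^\vee$ an \emph{edge of color} $i$. By \eqref{eq:codim}, an edge of nonzero color raises the codimension by $1$, and an edge of color $0$ lowers it by $r-1$. Reduced expressions show that every $\mu\in M$ is reached from $\mu_+$ along edges of nonzero color.

We call $\mu_+\to\mu_+-\al_k^\vee$ the \emph{first edge}. We call $\mu_-+\al_{k^*}^\vee\to\mu_-$ the \emph{last edge}, where $\al_{k^*}=-w_0\al_k$. The colors $k$ and $k^*$ of these two edges are cominuscule.

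\section{The quantum connection and its holomorphic flat section}\label{sec:connection}
Let $h$ be the Schubert divisor class and $\star$ the small quantum product. The following form of the quantum Chevalley formula is well known, compare \cite{CMP,LT}. It identifies the graph above with the quantum Bruhat graph of $X$.

\begin{lem}\label{lem:chevalley}
Put $c_i=(\theta,\theta)/(\al_i,\al_i)$ for $i\in\hI$, and $F=\sum_{i=1}^nc_if_i$. Then $h\star=F+qf_0$.
\end{lem}
\begin{proof}
In our notation, the formula of \cite[Theorem 10.1]{FW} expresses $h\star\si_\mu$ as a sum over the roots $\gamma$ with $\lan\mu,\gamma\ran=1$. Put $c=(\theta,\theta)/(\gamma,\gamma)$ and $\nu=\mu-\gamma^\vee$. The root $\gamma$ contributes $c\,\si_\nu$ if $|\nu|-|\mu|=1$, it contributes $c\,q^c\si_\nu$ if $|\nu|-|\mu|=1-rc$, and otherwise it contributes nothing.

By \eqref{eq:codim}, $|\nu|-|\mu|$ is the height of $\gamma^\vee$. So the first case means that $\gamma$ is simple. Since $\theta^\vee$ is the highest short coroot and has height $r-1$, the second case with $c=1$ means that $\gamma=-\theta$. The value $c=2$ only occurs in types $B_n$ and $C_n$, where all coroots have height at least $1-2n>1-2r$.
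\end{proof}

\begin{df}
For a Schubert class $\si$ of codimension $|\si|$, let
\[
\Pi_\si(q)=\int_X\pt\cup\si+\sum_{d\ge1}\bigl\lan\tau_{rd-1-|\si|}(\pt),\si\bigr\ran_{0,2,d}\,q^d,
\]
where descendants with negative index are zero. The string equation gives $\Pi_1=\Pi_X$.
\end{df}

Let $\si^\vee$ be the Schubert class Poincar\'e dual to $\si$. By \cite[section 10.2]{CK}, the series $S=\sum_\si\Pi_\si\,\si^\vee$ satisfies
\begin{equation}\label{eq:QDE}
q\,\partial_qS=(F+qf_0)S,\qquad S(0)=\pt.
\end{equation}
So the functions $\Pi_\si$ are the coordinates $S_\mu$ of $S$. This equation is all that we use about Gromov--Witten invariants in the proofs.

We also consider a deformation. For a real weight $\xi$, define $H$ by $H\si_\mu=\lan\mu-\mu_-,\xi\ran\si_\mu$. By \cite{Mih}, the operator $H+F+qf_0$ is, up to adding a scalar, the torus-equivariant quantum multiplication by $h$ at a real value of the equivariant parameters. We call $\xi$ \emph{admissible} if
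\[
\lan\mu-\mu_-,\xi\ran<1\qquad\text{for all }\mu\in M.
\]
In that case there is a unique power series $S^\xi=\sum_dS^{[d]}q^d$ with $q\,\partial_qS^\xi=(H+F+qf_0)S^\xi$ and $S^\xi(0)=\pt$. Its coefficients are
\begin{equation}\label{eq:recursion}
S^{[0]}=\pt,\qquad S^{[d]}=(d-H-F)^{-1}f_0\,S^{[d-1]}.
\end{equation}
For $\xi=0$ we recover $S$.

\begin{lem}\label{lem:order}
For admissible $\xi$, the coordinates of $S^\xi$ are entire functions of order at most $1/r$.
\end{lem}
\begin{proof}
Let $L\si_\mu=|\mu|\si_\mu$ be the grading operator. For $t>0$ we have
\begin{equation}\label{eq:grading}
t^LFt^{-L}=tF,\qquad t^Lf_0t^{-L}=t^{1-r}f_0.
\end{equation}
Hence $d^LS^{[d]}=d^{-r}(1-H/d-F)^{-1}f_0\,d^LS^{[d-1]}$. The operators $(1-H/d-F)^{-1}$ and $(d/(d-1))^L$ are bounded for $d\ge2$. Therefore $\|S^{[d]}\|\le C^d/(d!)^r$ for some constant $C$.
\end{proof}

\section{Minuscule weights and height functions}\label{sec:heights}
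For a coweight $\la$ and a root $\al$ we have
\begin{equation}\label{eq:norm}
\|\la-\al^\vee\|^2=\|\la\|^2-\bigl(\lan\la,\al\ran-1\bigr)\|\al^\vee\|^2.
\end{equation}
So the shortest elements of a coset of the coroot lattice pair with all roots to $0$ or $\pm1$. A coset contains only one $W$-orbit of such elements \cite[section 13, Exercise 13]{Hum}. Hence \emph{$M$ is the set of shortest elements of its coset.}

\begin{df}
For $x\in\Z^{\hI}$, put $\mu(x)=\mu_+-\sum_ix_i\al_i^\vee$. We call $x$ a \emph{height function} if $\mu(x)\in M$, and denote the set of height functions by $\cP$.
\end{df}

The fibers of the map $\cP\to M$ are the orbits of translation by $\Z\de$. In particular, every $\mu\in M$ has exactly one lift with a prescribed value of $x_0$. By \eqref{eq:norm}, for $x\in\cP$ we have $x+\ep_i\in\cP$ if and only if $\lan\mu(x),\al_i\ran=1$. Thus paths in the quantum Bruhat graph lift to increasing lattice paths in $\cP$, and the coordinate $x_0$ records the power of $q$.

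The next lemma is closely related to the description of minuscule weights by distributive lattices and heaps \cite{Pro,Gre}. We give a direct proof.

\begin{lem}\label{lem:exchange}
Let $x,y\in\cP$ and $z=y-x$.
\begin{enumerate}
\item[\textbf{(i)}] There are no adjacent $i,j$ with $z_i>0>z_j$.
\item[\textbf{(ii)}] Let $J\subset\hI$ be such that $z_iz_j=0$ whenever $i\in J$ and $j\notin J$ are adjacent. Then exchanging the coordinates of $x$ and $y$ indexed by $J$ gives two elements of $\cP$.
\item[\textbf{(iii)}] The coordinatewise minimum of $x$ and $y$ lies in $\cP$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $\cP$ is the set of minima of $Q(x)=\|\mu(x)\|^2$ on $\Z^{\hI}$. If $x'$ and $y'$ are obtained by exchanging the coordinates indexed by an arbitrary subset $J$, then
\[
Q(x')+Q(y')=Q(x)+Q(y)-2\sum_{i\in J,\ j\notin J}z_iz_j\,(\al_i^\vee,\al_j^\vee).
\]
For $J=\{i:z_i>0\}$ every term of the sum is nonnegative. By minimality all terms vanish, which proves (i). Under the hypothesis of (ii) the sum vanishes, so $x'$ and $y'$ are minima as well. Finally, (i) shows that $J=\{i:z_i>0\}$ satisfies this hypothesis, which gives (iii).
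\end{proof}

We will need a connectedness property, for single weights and for pairs of weights. Statements of this kind are familiar for level zero weights of affine Lie algebras \cite{AK}.

\begin{lem}\label{lem:connected}
Let $\mathcal E$ be the $W$-orbit of the set $\{\mu_+\}$ or of the set $\{\mu_+,\mu_+-\al_k^\vee\}$. For $E\in\mathcal E$ and $i\in\hI$, put $b_i(E)=\sum_{\mu\in E}\lan\mu,\al_i\ran$, and draw an arrow $E\to s_iE$ if $b_i(E)>0$. The resulting directed graph is strongly connected. In particular, so is the quantum Bruhat graph.
\end{lem}
\begin{proof}
We first show that $b_i(E)=0$ implies $s_iE=E$. This is clear unless $E=\{\mu,\nu\}$ with $\lan\mu,\al_i\ran=1$ and $\lan\nu,\al_i\ran=-1$. In that case $\mu-\nu=\gamma^\vee$ for a long root $\gamma$, and $\lan\gamma^\vee,\al_i\ran=2$. This forces $\gamma=\al_i$, so $s_i$ exchanges $\mu$ and $\nu$.

Give the arrow $E\to s_iE$ the positive weight $\theta_ib_i(E)$. We have $b_i(s_iE)=-b_i(E)$ and $\sum_i\theta_ib_i(E)=0$. So at each vertex the total incoming weight equals the total outgoing weight. No arrow leaves the set of vertices reachable from a given vertex, and hence no arrow enters it. This set is therefore stable under all $s_i$, so it equals $\mathcal E$.
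\end{proof}

\section{Statement of the theorem on real zeros}\label{sec:statement}
We say that two increasing sequences \emph{strictly interlace} if they have no common term and exactly one term of either sequence lies between any two consecutive terms of the other. Let $T$ be the spectral radius of $c_1(X)\star$ at $q=1$.

\begin{thm}[Zeros of cominuscule quantum periods]\label{thm:main}
Let $X$ be a cominuscule homogeneous space of index $r$, and let $\si$ be a Schubert class.
\begin{enumerate}
\item[\textbf{(i)}] There are a constant $C_\si>0$, an integer $d_\si\ge0$ and an infinite sequence $0<\la_1(\si)<\la_2(\si)<\cdots$ such that
\[
\Pi_\si(q)=C_\si\,q^{d_\si}\prod_{m\ge1}\Bigl(1+\frac q{\la_m(\si)}\Bigr)\qquad\text{for all }q\in\C.
\]
In particular, all zeros of the quantum period $\Pi_X$ are real, negative and simple.
\item[\textbf{(ii)}] If the Schubert class $\si'$ occurs in $h\star\si$, then the sequences $\la_m(\si)$ and $\la_m(\si')$ strictly interlace.
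\item[\textbf{(iii)}] As $m\to\infty$, we have
\[
\la_m(\si)\sim\Bigl(\frac{\pi m}{T\sin(\pi/r)}\Bigr)^{r}.
\]
\end{enumerate}
\end{thm}

\begin{thm}[Equivariant version]\label{thm:equivariant}
For admissible $\xi$, every coordinate of $S^\xi$ is an infinite product $Cq^{d}\prod_{m\ge1}(1+q/\la_m)$ with $C>0$, $d\ge0$ and all $\la_m>0$.
\end{thm}

\begin{rem}
For $X=\PP^1$ and $\beta=-\lan\mu_+-\mu_-,\xi\ran$, the coefficient of $\pt$ in $S^\xi$ is
\[
\sum_{d\ge0}\frac{q^d}{d!\,(1+\beta)(2+\beta)\cdots(d+\beta)}.
\]
Admissibility means $\beta>-1$, and Theorem \ref{thm:equivariant} becomes Lommel's theorem that $J_\beta$ has only real zeros in this range \cite[Chapter XV]{Wat}. For $-2<\beta<-1$ the series has a positive zero. So the bound $1$ in the definition of admissibility cannot be increased.
\end{rem}

\section{Proof of the theorem on real zeros}\label{sec:proof}
Put $F_0=qf_0$ and $F_i=f_i$ for $i\ne0$. For $b\ge0$, let $y_i(b)=\exp(bF_i)=1+bF_i$, which is a matrix with entries in $\R[q]$.

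We let $F_i$ act on $\Lambda^2V\otimes\R[q]$ as a derivation, so that $y_i(b)u\wedge y_i(b)u'=\exp(bF_i)(u\wedge u')$. For a word $\bi=(i_1,\dots,i_N)$ in $\hI$, possibly empty, write $F_\bi=F_{i_N}\cdots F_{i_1}$ for the composition of these derivations. Let $\Om_+$ and $\Om_-$ be the vectors $\si_\mu\wedge\si_\nu$ associated to the first and the last edge $\mu\to\nu$, respectively.

\begin{df}
For an edge $e:\mu\to\nu$ of color $j$, define an $\R[q]$-linear functional by
\[
\Delta_e(u\wedge u')=q^{[j=0]}\,(u_\mu u'_\nu-u_\nu u'_\mu),
\]
where $[j=0]$ is $1$ if $j=0$ and is $0$ otherwise.
\end{df}

Let $\cL$ be the set of entire functions that either vanish identically or have no zeros outside $(-\infty,0]$. By Hurwitz's theorem, $\cL$ is closed under locally uniform limits. The following three results are proved in section \ref{sec:intermediate}.

\begin{prop}\label{prop:sign}
For every edge $e$ and every word $\bi$, both $\Delta_e(F_\bi\Om_+)$ and $\Delta_e(F_\bi\Om_-)$ are polynomials in $-q$ with nonnegative coefficients.
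\end{prop}

\begin{lem}\label{lem:nonzero}
For every edge $e$ there is a word $\bi$ with $\Delta_e(F_\bi\Om_-)\ne0$.
\end{lem}

\begin{prop}\label{prop:polynomial}
For all $i_1,\dots,i_N\in\hI$ and $b_1,\dots,b_N>0$, every entry of the matrix $y_{i_N}(b_N)\cdots y_{i_1}(b_1)$ lies in $\cL$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:equivariant}]
Put $B=H+F$. For $s_*<0$, let $Y(s)$ be the solution of
\begin{equation}\label{eq:flow}
\partial_sY=(B+e^sF_0)Y,\qquad Y(s_*)=\pt.
\end{equation}
We first show that the coordinates of $Y(0)$, as functions of $q$, lie in $\cL$. Uniformly for $s\in[s_*,0]$ and $q$ in a compact set,
\[
e^{\epsilon H}\,y_0(\epsilon e^s)\,y_1(\epsilon c_1)\cdots y_n(\epsilon c_n)=1+\epsilon(B+e^sF_0)+O(\epsilon^2).
\]
By the convergence of Euler's method, the propagator of \eqref{eq:flow} from $s_*$ to $0$ is a locally uniform limit of products of such matrices. Conjugation by $e^{\epsilon H}$ multiplies each $F_i$ by a positive number. So each of these products is a positive diagonal matrix times a product of matrices $y_i(b)$ with $b>0$. Proposition \ref{prop:polynomial} now gives the claim.

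Next we let $s_*$ tend to $-\infty$. Write $Y=\sum_dY^{[d]}(s)q^d$. Since $B\,\pt=0$, we have $Y^{[0]}=\pt$ and
\[
Y^{[d]}(s)=\int_{s_*}^se^{(s-t)B}\,e^{t}f_0\,Y^{[d-1]}(t)\,dt.
\]
The matrix $B$ is triangular. Its off-diagonal entries are nonnegative and its eigenvalues are less than $1$. Hence $e^{tB}$ has nonnegative entries for $t\ge0$, and $\int_0^\infty e^{-dt}e^{tB}\,dt=(d-B)^{-1}$ for $d\ge1$.

By induction on $d$, monotone convergence and \eqref{eq:recursion}, the vector $Y^{[d]}(s)$ is nonnegative and increases to $e^{ds}S^{[d]}$ as $s_*\to-\infty$. Since $S^\xi$ is entire, it follows that $Y(0)\to S^\xi$ locally uniformly in $q$. Thus all coordinates of $S^\xi$ lie in $\cL$.

The matrix $D=d-H$ is diagonal and positive, and $(d-B)^{-1}=\sum_{m\ge0}(D^{-1}F)^mD^{-1}$. So $S^{[d]}_\nu$ is a sum of positive terms, indexed by the paths from $\mu_-$ to $\nu$ with exactly $d$ edges of color $0$. By Lemma \ref{lem:connected} such paths exist for infinitely many $d$, because every directed cycle uses the color $0$.

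Thus $S^\xi_\nu$ has nonnegative coefficients and is not a polynomial. Its order is less than $1$ by Lemma \ref{lem:order}. Hadamard's factorization theorem gives the infinite product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The product formula is the case $\xi=0$ of Theorem \ref{thm:equivariant}. For simplicity of the zeros and for interlacing, we compare $S$ with a second solution of the differential equation.

Let $\mu'\to\mu_-$ be the last edge. Its color is long, so $F\si_{\mu'}=\pt$. As $F$ is nilpotent, there is a unique power series $R$ with
\[
q\,\partial_qR+S=(F+F_0)R,\qquad R(0)=\si_{\mu'}.
\]
Its coefficients satisfy $R^{[d]}=(d-F)^{-1}(f_0R^{[d-1]}-S^{[d]})$, which shows that $R$ is entire. The function $\tS=S\log(-q)+R$ is a real solution of the differential equation in \eqref{eq:QDE} on the half-line $q<0$.

The entire function $\Om=R\wedge S=\sum_d\Om^{[d]}q^d$ equals $\tS\wedge S$ on this half-line. So it satisfies $q\,\partial_q\Om=(F+F_0)\Om$, with $F$ and $F_0$ acting as derivations. Therefore
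\[
\Om^{[0]}=\Om_-,\qquad \Om^{[d]}q^d=\sum_{m\ge0}d^{-m-1}F^mF_0\,\bigl(\Om^{[d-1]}q^{d-1}\bigr).
\]
We have $F_i\Om_-=0$ for $i\neq0$. Hence $\Om$ is a sum of \emph{all} the vectors $F_\bi\Om_-$, each with a positive coefficient. Proposition \ref{prop:sign} and Lemma \ref{lem:nonzero} now give
\begin{equation}\label{eq:key}
q^{[j=0]}\bigl(\tS_\mu S_\nu-\tS_\nu S_\mu\bigr)=\Delta_e(\Om)>0\qquad\text{for }q<0,
\end{equation}
for every edge $e:\mu\to\nu$, where $j=j(e)$ is its color.

\textbf{(i)} Every $\nu\in M$ has an incoming edge by Lemma \ref{lem:connected}. The differential equation and \eqref{eq:key} give
\begin{equation}\label{eq:wronskian}
S_\nu\cdot q\,\partial_q\tS_\nu-\tS_\nu\cdot q\,\partial_qS_\nu=\sum_{e:\mu\to\nu}c_{j(e)}\,\Delta_e(\Om)>0\qquad\text{for }q<0.
\end{equation}
So every negative zero of $S_\nu$ is simple.

\textbf{(ii)} The operator $h\star$ is self-adjoint for the Poincar\'e pairing. Hence $\Pi_{\si'}=S_\mu$ and $\Pi_\si=S_\nu$ for some edge $\mu\to\nu$. By \eqref{eq:key}, these functions have no common negative zero.

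Let $q_1<q_2$ be consecutive negative zeros of $S_\nu$. By \eqref{eq:wronskian}, the quotient $\tS_\nu/S_\nu$ is strictly monotone on $(q_1,q_2)$ and has poles at both ends. So it tends to $+\infty$ at one end and to $-\infty$ at the other. If $S_\mu$ had no zero in $(q_1,q_2)$, then $\tS_\mu/S_\mu$ would be continuous on $[q_1,q_2]$. The two quotients would then agree somewhere, contradicting \eqref{eq:key}. The same argument applies with $\mu$ and $\nu$ exchanged, so the zeros strictly interlace.

\textbf{(iii)} Let $A=r(F+f_0)$, which is $c_1(X)\star$ at $q=1$. By \eqref{eq:grading}, the vector $Z(t)=t^LS(t^r)$ satisfies $Z'=(A+L/t)Z$. Its coordinates are positive for $t>0$. The matrix $A$ is nonnegative, and it is irreducible by Lemma \ref{lem:connected}. By the Perron--Frobenius theorem there is a linear form $\psi$ with positive coefficients such that $\psi\circ A=T\psi$. Then
\[
T\le\frac{d}{dt}\log\psi(Z(t))\le T+\frac{\ell}{t}.
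\]
Variation of constants gives $Z(t)\ge e^AZ(t-1)$ coordinatewise for $t>1$, and all entries of $e^A$ are positive. It follows that $\log S_\nu(t^r)=Tt+O(\log t)$ for every $\nu$.

We apply the Tauberian theorem of Valiron and Titchmarsh \cite{Tit}, \cite[Chapter 4]{Boa}. It states that if $\la_m>0$, $0<\varrho<1$ and $\sum_m\log(1+x/\la_m)\sim Tx^\varrho$ as $x\to+\infty$, then
\[
\#\{m:\la_m\le x\}\sim\pi^{-1}T\sin(\pi\varrho)\,x^\varrho.
\]
Taking $\varrho=1/r$ and $x=\la_m$ gives (iii).
\end{proof}

\section{Proof of the intermediate results}\label{sec:intermediate}
We begin with the sign rule, which is the main step.

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Let $e:\mu\to\nu$ have color $j$, and let $\bi=(i_1,\dots,i_N)$. Write $\Om_\pm=\si_{\mu(x(0))}\wedge\si_{\mu(y(0))}$ with $x(0)\in\cP$, $x_0(0)=0$ and $y(0)=x(0)+\ep_\kappa$. Here $\kappa$ is $k$ or $k^*$, so \eqref{eq:special} holds.

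A \emph{configuration} is a sequence of pairs $(x(s),y(s))\in\cP\times\cP$ for $0\le s\le N$, starting at the given pair, with the following properties:
\begin{itemize}
\item at step $s$, exactly one of the two vectors increases by $\ep_{i_s}$, and the other is unchanged;
\item the pair $(\mu(x(N)),\mu(y(N)))$ equals $(\mu,\nu)$ or $(\nu,\mu)$.
\end{itemize}
Its \emph{sign} is $+1$ in the first case and $-1$ in the second. Expanding the derivations gives
\begin{equation}\label{eq:signed}
\Delta_e(F_\bi\Om_\pm)=q^{\,b}\sum_{\text{configurations}}\operatorname{sign},\qquad b=[j=0]+\#\{s:i_s=0\}.
\end{equation}
We will cancel configurations in pairs so that all remaining ones have sign $(-1)^b$.

\smallskip
\emph{Step 1: two clusters.} Let $\Gamma$ be the graph on $\hI\times\{0,\dots,N\}$ in which distinct vertices $(i,s)$ and $(i',s')$ are joined if $|s-s'|\le1$ and $i,i'$ are equal or adjacent. Its final slice $\Gamma_N=\hI\times\{N\}$ is connected. A configuration defines a function on $\Gamma$ by
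\[
\eta(i,s)=\bigl(y_i(s)-x_i(s)\bigr)/\de_i.
\]
For $c\in\{0,1\}$, we claim that
\begin{equation}\label{eq:nojump}
\text{no edge of $\Gamma$ joins a vertex with $\eta>c$ to a vertex with $\eta<c$.}
\end{equation}
For $s=s'$, this is Lemma \ref{lem:exchange}(i) applied to $x(s)+c\de$ and $y(s)$. For $i=i'$, it holds because the integer $y_i-x_i$ changes by at most one in a step. For the remaining edges, note that only one coordinate changes in a step. So the same pair of values occurs on an edge within one slice.

Put $v_0=(\kappa,0)$ and $v_1=(\kappa',0)$, where $\kappa'$ is a fixed index adjacent to $\kappa$. On the initial slice, $\eta$ equals $1$ at $v_0$ and $0$ elsewhere. Define
\begin{align*}
C_0&=\text{the connected component of $\{\eta>0\}$ containing $v_0$},\\
C_1&=\text{the connected component of $\{\eta<1\}$ containing $v_1$}.
\end{align*}
By \eqref{eq:special}, the set $C_1$ contains $(i,0)$ for all $i\ne\kappa$.

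Suppose that $C_c$ does not meet $\Gamma_N$. We then write $O_c$ for the component of $\Gamma\setminus C_c$ containing $\Gamma_N$, and $B_c\subset O_c$ for the nonempty set of vertices with a neighbor in $C_c$. Every edge leaving $O_c$ goes from $B_c$ to $C_c$. By \eqref{eq:nojump}, we have $\eta=c$ on $B_c$. In particular, the vertices of $B_c$ satisfy the strict inequality that defines $C_{1-c}$. Since $v_{1-c}$ is a neighbor of $v_c\in C_c$, we also have:
\begin{equation}\label{eq:entry}
\text{on a path starting at $v_{1-c}$, the first vertex in $O_c$ lies in $B_c$.}
\end{equation}
We say that the configuration has \emph{type $c$} if $C_c$ does not meet $\Gamma_N$ and $C_{1-c}$ meets $B_c$.

\smallskip
\emph{Step 2: if $C_0$ or $C_1$ misses $\Gamma_N$, then the configuration has a type.} Suppose that $C_c$ misses $\Gamma_N$ and that the configuration does not have type $c$. By \eqref{eq:entry}, the set $C_{1-c}$ is disjoint from $O_c$. So $C_{1-c}$ misses $\Gamma_N$, and $O_c\subset O_{1-c}$.

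Choose neighbors $v\in B_c$ and $v'\in C_c$. If $v'$ were in $C_{1-c}$, then $v$ would be in $C_{1-c}$ too, because $\eta(v)=c$. Hence $v'\notin C_{1-c}$, and so $v'\in O_{1-c}$. Thus $C_c$ meets $O_{1-c}$. By \eqref{eq:entry} it meets $B_{1-c}$, so the configuration has type $1-c$.

\smallskip
\emph{Step 3: no configuration has both types.} We first show that $B_c$ is connected whenever it is defined, following the argument of \cite{Tim}.

The cycle space of $\Gamma$ over $\Z/2$ is generated by triangles and by cycles in $\Gamma_N$. Indeed, modulo triangles, every edge with $i\ne i'$ can be replaced by an edge of $\Gamma_N$ together with edges $(i'',s)$--$(i'',s+1)$. Edges of the latter kind form paths attached to $\Gamma_N$ at one end, so they cancel in any cycle.

Suppose that $B_c=B'\sqcup B''$, with both parts nonempty and no edge between them. Let $K$ be the set of edges from $B'$ to $\Gamma\setminus O_c$. A triangle with vertices both inside and outside $O_c$ has exactly two edges leaving $O_c$. Their ends in $O_c$ are equal or adjacent, so both or neither of these edges lie in $K$. Cycles in $\Gamma_N$ avoid $K$. Hence every cycle contains an even number of edges of $K$.

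On the other hand, $O_c$ is connected. So is $\Gamma\setminus O_c$, which consists of $C_c$ and the other components of $\Gamma\setminus C_c$. Hence there is a cycle that leaves $O_c$ once, through $B'$, and returns through $B''$. It contains exactly one edge of $K$, a contradiction. So $B_c$ is connected.

It follows that $B_c\subset C_{1-c}$ for a configuration of type $c$. Suppose that a configuration has both types. Follow a path from $\Gamma_N$ until it first meets $C_0\cup C_1$, say in $C_c$. The preceding vertex lies in $B_c\subset C_{1-c}$, which is impossible.

\smallskip
\emph{Step 4: the reflection.} Given a configuration of type $c$, replace
\[
\bigl(x_i(s),\,y_i(s)\bigr)\quad\text{by}\quad\bigl(y_i(s)-c\de_i,\ x_i(s)+c\de_i\bigr)\qquad\text{for all }(i,s)\in O_c.
\]
This replaces $\eta$ by $2c-\eta$ on $O_c$, and it changes nothing outside $O_c\setminus B_c$. We check that the result is a configuration.
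\begin{itemize}
\item The new vectors lie in $\cP$. This follows from Lemma \ref{lem:exchange}(ii), applied to $x(s)+c\de$, $y(s)$ and $J=\{i:(i,s)\in O_c\}$. Its hypothesis holds because $\eta=c$ on $B_c$.
\item The initial pair is unchanged, since $\eta=c$ on the part of the initial slice outside $C_c$.
\item The steps have the required form. If $(i,s-1)$ and $(i,s)$ both lie in $O_c$, then the increments of $x_i$ and $y_i$ are exchanged. Otherwise neither vertex lies in $O_c\setminus B_c$, and the increments are unchanged.
\item Since $\Gamma_N\subset O_c$, the two final weights are exchanged.
\end{itemize}
So we obtain a configuration of the opposite sign.

The function $\eta$ is unchanged on $C_c$ and its neighbors. Hence $C_c$, $O_c$ and $B_c$ are unchanged. By \eqref{eq:entry}, there is a path in $C_{1-c}$ from $v_{1-c}$ to $B_c$ that avoids $O_c\setminus B_c$, and $\eta$ is unchanged along it. So the new configuration has type $c$, and a second reflection restores the original one. By Steps 2 and 3, all configurations in which $C_0$ or $C_1$ misses $\Gamma_N$ cancel in \eqref{eq:signed}.

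\smallskip
\emph{Step 5: the remaining configurations.} Suppose that $C_0$ and $C_1$ both meet $\Gamma_N$, and put $z=y(N)-x(N)$. Then $z_i>0$ for some $i$, and $z_{i'}<\de_{i'}$ for some $i'$.

If the sign is $+1$, then $z\in\ep_j+\Z\de$, and the two conditions force $z=\ep_j$. If the sign is $-1$, then $z\in-\ep_j+\Z\de$, and they force $z=\de-\ep_j$. Finally,
\[
b=[j=0]+x_0(N)+y_0(N)\equiv[j=0]+z_0\pmod2.
\]
So $b$ is even in the first case and odd in the second. Every remaining configuration therefore contributes $(-q)^b$ to \eqref{eq:signed}.
\end{proof}

The other two proofs use one computation. For $t>0$, put
\begin{equation}\label{eq:initial}
u^0=e^{tF}\si_{\mu_+},\qquad \tilde u^0=e^{tF}\si_{\mu_+-\al_k^\vee}=\partial_tu^0,
\end{equation}
so that $u^0\wedge\tilde u^0=e^{tF}\Om_+$. Each $u^0_\mu$ is a positive multiple of $t^{|\mu|}$. Hence $\tilde u^0_\mu=|\mu|\,u^0_\mu/t$. For an edge $e:\mu\to\nu$ of color $j$ we obtain
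\begin{equation}\label{eq:initial_minor}
\Delta_e(e^{tF}\Om_+)=\frac{u^0_\mu u^0_\nu}{t}\cdot\begin{cases}1,&\text{if }j\ne0,\\ (r-1)(-q),&\text{if }j=0.\end{cases}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:nonzero}]
We apply Lemma \ref{lem:connected} to the orbit of the pair of endpoints of the first edge. Applying $w_0$ shows that this orbit contains the pair of endpoints of the last edge. Suppose that $E=\{\mu,\nu\}$ and $b=b_i(E)>0$. Then both pairings with $\al_i$ lie in $\{0,1\}$, so
\[
f_i^{\,b}(\si_\mu\wedge\si_\nu)=b!\;\si_{s_i\mu}\wedge\si_{s_i\nu}.
\]
Hence some $F_\bi\Om_-$ is a nonzero multiple of $\Om_+$. By \eqref{eq:initial_minor}, $\Delta_e(e^{tF}F_\bi\Om_-)\ne0$. The lemma follows on expanding $e^{tF}$ into words.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:polynomial}]
Let $g=y_{i_N}(b_N)\cdots y_{i_1}(b_1)$. Join the identity to $g$ by the path with $g(0)=1$ and
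\[
g(s)=y_{i_m}\bigl((s-m+1)b_m\bigr)\,g(m-1)\qquad\text{for }m-1\le s\le m.
\]
With the vectors of \eqref{eq:initial}, put $u(s,q)=g(s)u^0$ and $\tilde u(s,q)=g(s)\tilde u^0$. Fix $\nu\in M$. The polynomial $u_\nu(s,\cdot)$ has nonnegative coefficients and a positive constant term. We show that $u_\nu(N,\cdot)$ has as many negative zeros as its degree.

\smallskip
\emph{Step 1: degrees.} Let $d_m=\deg u_\nu(m,\cdot)$ for $m=0,\dots,N$. We claim that
\begin{equation}\label{eq:degrees}
d_0=0,\qquad d_m-d_{m-1}\in\{0,1\}.
\end{equation}
All coordinates of $u^0$ are positive. So $q^d$ occurs in $u_\nu(m,\cdot)$ if and only if there is a sequence $x(0),\dots,x(m)$ in $\cP$ with
\[
x_0(0)=0,\qquad x(s)-x(s-1)\in\{0,\ep_{i_s}\},\qquad \mu(x(m))=\nu,\qquad x_0(m)=d.
\]
This gives $d_0=0$ and $d_m\ge d_{m-1}$.

Given such a sequence with $d\ge1$, put $x'(s)=\min(x(s),x(m)-\de)$ for $0\le s\le m-1$. These vectors lie in $\cP$ by Lemma \ref{lem:exchange}(iii). They have increments of the allowed form, and $x'_0(0)=0$. Since $x(m)-\de\le x(m-1)$, the new sequence ends at $x(m)-\de$. So $q^{d-1}$ occurs in $u_\nu(m-1,\cdot)$, which proves \eqref{eq:degrees}.

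\smallskip
\emph{Step 2: a monotone angle.} The vector $u\wedge\tilde u$ is the sum of $e^{tF}\Om_+$ and a nonnegative linear combination of vectors $F_\bi\Om_+$. By Proposition \ref{prop:sign} and \eqref{eq:initial_minor}, we have $\Delta_e(u\wedge\tilde u)\ge0$ on the strip $[0,N]\times(-\infty,0]$. The inequality is strict if $e$ has nonzero color.

The vertex $\nu$ lies on an edge of nonzero color. So $u_\nu$ and $\tilde u_\nu$ have no common zero on the strip. Hence there is a continuous real function $\varphi(s,q)$ on the strip with
\[
u_\nu-\sqrt{-1}\,\tilde u_\nu=(u_\nu^2+\tilde u_\nu^2)^{1/2}\,e^{\sqrt{-1}\,\varphi},\qquad|\varphi(0,0)|<\pi/2.
\]
On the two sides $s=0$ and $q=0$ of the strip we have $u_\nu>0$, and therefore $|\varphi|<\pi/2$.

For $m-1<s<m$ we have $\partial_su=b_mF_{i_m}u$, and likewise for $\tilde u$. If no edge of color $i_m$ ends at $\nu$, then $\partial_s\varphi=0$. If $e$ is such an edge, then
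\[
\partial_s\varphi=\frac{b_m\,\Delta_e(u\wedge\tilde u)}{u_\nu^2+\tilde u_\nu^2}\ge0.
\]
So $\varphi$ is nondecreasing in $s$.

\smallskip
\emph{Step 3: counting zeros.} Choose $q_*<0$ with $|q_*|$ so large that $u_\nu(m,q_*)$ has sign $(-1)^{d_m}$ for $m=0,\dots,N$. By \eqref{eq:degrees}, the sequence $\cos\varphi(m,q_*)$ changes sign $d_N$ times. The angle starts in $(-\pi/2,\pi/2)$ and does not decrease, so $\varphi(N,q_*)>(d_N-\frac12)\pi$.

Since $\varphi(N,0)<\pi/2$, the function $\varphi(N,\cdot)$ takes each of the values $(p-\frac12)\pi$ with $p=1,\dots,d_N$ on the interval $(q_*,0)$. This gives $d_N$ distinct negative zeros of $u_\nu(N,\cdot)$, which has degree $d_N$.

\smallskip
\emph{Step 4: all matrix entries.} We have shown that the coordinates of $g\,e^{tF}\si_{\mu_+}$ lie in $\cL$. Letting $t\to0$, the same holds for $g\,\si_{\mu_+}$, for every product $g$ as in the statement. Given $\mu\in M$, write $\si_\mu=f_{j_p}\cdots f_{j_1}\si_{\mu_+}$ with nonzero colors $j_1,\dots,j_p$. Then
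\[
g\,\si_\mu=\lim_{b\to\infty}b^{-p}\,g\,y_{j_p}(b)\cdots y_{j_1}(b)\,\si_{\mu_+}.
\]
So the coordinates of $g\,\si_\mu$ lie in $\cL$ as well.
\end{proof}

\section{Total positivity of the Gromov--Witten invariants}\label{sec:TP}
We now translate Theorem \ref{thm:main} into inequalities, using the classical link between real zeros and total positivity \cite{ASW}. Put $p_d=0$ for $d<0$, and define numbers $\pi_d$ by
\[
\log\Pi_X(q)=\sum_{d\ge1}(-1)^{d-1}\pi_d\,\frac{q^d}{d}.
\]
Thus $\pi_1=p_1$, $\pi_2=p_1^2-2p_2$ and $\pi_3=p_1^3-3p_1p_2+3p_3$.

\begin{cor}\label{cor:TP}
The invariants $p_d=\lan\tau_{rd-2}(\pt)\ran_{0,1,d}$ of a cominuscule homogeneous space have the following properties.
\begin{enumerate}
\item[\textbf{(i)}] For integers $d_1<\dots<d_N$ and $d'_1<\dots<d'_N$ we have $\det(p_{d_i-d'_j})\ge0$. The inequality is strict if and only if $d_i\ge d'_i$ for all $i$.
\item[\textbf{(ii)}] We have $d\,p_d^2>(d+1)\,p_{d-1}\,p_{d+1}$ for all $d\ge1$.
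\item[\textbf{(iii)}] We have $\det(\pi_{d+i+j})_{0\le i,j\le N}>0$ for all $d\ge1$ and $N\ge0$.
\item[\textbf{(iv)}] For every $q>0$, the probability distribution $d\mapsto p_dq^d/\Pi_X(q)$ is that of a sum of independent Bernoulli variables.
\end{enumerate}
\end{cor}
\begin{proof}
Put $t_m=1/\la_m$. By Theorem \ref{thm:main}(i), $p_d$ is the $d$-th elementary symmetric function of the infinitely many distinct positive numbers $t_m$, and $\pi_d=\sum_mt_m^d$.

\textbf{(i)} If $d_i<d'_i$ for some $i$, then the matrix has a zero block of size $i\times(N-i+1)$, so its determinant vanishes. Otherwise, by the dual Jacobi--Trudi identity, the determinant is a skew Schur function of the $t_m$. This is a nonempty sum of positive monomials.

\textbf{(ii)} By the theorems of Rolle and Hurwitz, applied to the partial products, the derivative $E=\Pi_X^{(d-1)}$ lies in $\cL$. It is nonconstant, it has order less than $1$, and $E(0)>0$. Its Hadamard product therefore gives $(\log E)''(0)<0$, which is the stated inequality.

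\textbf{(iii)} The matrix represents the quadratic form $\phi\mapsto\sum_mt_m^d\,\phi(t_m)^2$ on real polynomials of degree at most $N$. This form is positive definite.

\textbf{(iv)} The generating function of the distribution is
\[
\frac{\Pi_X(qz)}{\Pi_X(q)}=\prod_{m\ge1}\frac{\la_m+qz}{\la_m+q}.\qedhere
\]
\end{proof}

The same proof applies to the coefficients of $\Pi_\si/(C_\si q^{d_\si})$ for every Schubert class $\si$. If $X$ is minuscule or a quadric, then \eqref{eq:CT} gives $p_d=\CT(\cW^{rd})|_{q=1}/(rd)!$. In these cases Corollary \ref{cor:TP} is also a statement about the constant terms of the powers of the Laurent polynomial \eqref{eq:potential}.

\begin{rem}
There is a parallel result without descendants. Let $N_d$ be the coefficient of $q^d\,\pt$ in the quantum power $h^{\star(\ell+rd)}$. The series $\sum_dN_d\,q^d/(\ell+rd)!$ is an entry of the matrix $\exp(F+F_0)$, which is a locally uniform limit of products of the $y_i(b)$. By Proposition \ref{prop:polynomial}, this series also has only real negative zeros.
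\end{rem}

\section{Examples and a counterexample}\label{sec:examples}

\subsection{Projective spaces and quadrics}
The quantum periods of $\PP^{n-1}$ and of the quadric $Q_\ell$ with $\ell\ge3$ are
\[
\sum_{d\ge0}\frac{q^d}{(d!)^n}\qquad\text{and}\qquad\sum_{d\ge0}\frac{(2d)!}{(d!)^{\ell+2}}\,q^d.
\]
They arise from $J_0(2\sqrt{-q})$ and its square by repeatedly dividing the $d$-th coefficient by $d!$. This operation preserves the reality of the zeros \cite{PS}. So in these two cases the reality statement for $\Pi_X$ is classical.

\subsection{Grassmannians and orthogonal Grassmannians}
The first further examples involve the Ap\'ery numbers for $\zeta(2)$ and $\zeta(3)$, compare \cite{BCKS,Gol}:
\begin{align*}
\Pi_{\Gr(2,5)}(q)&=\sum_{d\ge0}\frac{q^d}{(d!)^5}\sum_{j=0}^d\binom dj^2\binom{d+j}j=1+3q+\frac{19}{32}q^2+\cdots,\\
\Pi_{\OG(5,10)}(q)&=\sum_{d\ge0}\frac{q^d}{(d!)^8}\sum_{j=0}^d\binom dj^2\binom{d+j}j^2=1+5q+\frac{73}{256}q^2+\cdots.
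\end{align*}
By Theorem \ref{thm:main}, both functions have only simple negative zeros.

\subsection{Lagrangian Grassmannians and the exceptional spaces}
For every cominuscule $X$, the sum $\sum_m1/\la_m=p_1$ is the degree of the variety of tangent directions of lines through a point. It equals $2^{n-1}$ for $\LG(n,2n)$, it equals $12$ for the Cayley plane, and it equals $78$ for the Freudenthal variety. These agree with the numbers of monomials found in \cite[section 9]{Spa} for $\LG(4,8)$ and the two exceptional spaces.

The product formula also gives $\pi_d^{-1/d}<\la_1<\pi_d/\pi_{d+1}$ for all $d\ge1$. For the Cayley plane, the case $d=1$ already yields $0.0833<\la_1<0.0836$.

\subsection{The adjoint variety of type \texorpdfstring{$G_2$}{G2}}
Theorem \ref{thm:main} does not extend to all homogeneous spaces of Picard rank one. The adjoint variety of type $G_2$ has dimension $5$ and index $3$. It has one Schubert class $\si_i$ in each codimension $i$, and the formula of \cite{FW} gives
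\begin{align*}
h\star\si_0&=\si_1,& h\star\si_1&=3\si_2,& h\star\si_2&=2\si_3+q,\\
h\star\si_3&=3\si_4+q\si_1,& h\star\si_4&=\si_5+q\si_2,& h\star\si_5&=q\si_3+2q^2.
\end{align*}
Solving $q\,\partial_qS=h\star S$ with $S(0)=\si_5$, we find
\[
\Pi_X(q)=1+3q+\frac{27}{8}q^2+\frac{103}{72}q^3+\cdots.
\]
This function has order at most $1/3$, by the estimate in the proof of Lemma \ref{lem:order}. Its coefficients are positive, so its real zeros are negative. If all its zeros were real, then the Cauchy--Schwarz inequality would give $\pi_1\pi_3\ge\pi_2^2$. But
\[
\pi_1\pi_3=3\cdot\frac{11}{12}<\Bigl(\frac94\Bigr)^2=\pi_2^2.
\]
So this quantum period has non-real zeros. We do not know for which other homogeneous spaces the product formula \eqref{eq:intro_product} holds.

\end{document}
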